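# A short proof that the critical Liouville quantum gravity metric induces the Euclidean topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding and Gwynne proved that the critical Liouville quantum gravity (LQG) metric has modulus of continuity $(\log 1/|z-w|)^{-\theta}$ for every $\theta<\xi_{\mathrm c}/4$, and so induces the Euclidean topology. We give a short proof. The diameter of a dyadic square is controlled by a one-step recursion over its four children. An explicit supersolution of this recursion gives the tail bound $t^{-2/\xi_{\mathrm c}}$, and a first-moment estimate then gives the modulus. The argument also reaches the endpoint $\theta=\xi_{\mathrm c}/4$, up to a power of an iterated logarithm.

## 1. Introduction

### Setting

Let $h$ be the whole-plane Gaussian free field (GFF). Write $h_r(z)$ for its average over the circle of radius $r$ about $z$, and normalize $h_1(0)=0$. For $\xi>0$, let $Q=Q(\xi)$ be the exponent of Liouville first passage percolation (LFPP). The critical parameter $\xi_{\mathrm c}$ is the one with $Q=2$.

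We use the definition of [DG, Definition 1.5]. A *weak LQG metric* with parameter $\xi$ is a measurable map $g\mapsto D_g$ from distributions to lower semicontinuous metrics on $\mathbb C$, with infinite values allowed. It must satisfy the following whenever $g$ is a whole-plane GFF plus a possibly random continuous function.

1. **Length space.** Almost surely $(\mathbb C,D_g)$ is a length space.
2. **Locality.** For each deterministic open set $O$, the internal metric $D_g(\cdot,\cdot\,;O)$, obtained by minimizing length over paths in $O$, is a.s. a measurable function of $g|_O$.
3. **Weyl scaling.** Almost surely $D_{g+f}=e^{\xi f}\cdot D_g$ for all continuous $f$. In particular, adding a constant $c$ to $g$ multiplies distances by $e^{\xi c}$.
4. **Translation invariance.** For each $z$, a.s. $D_{g(\cdot+z)}=D_g(\cdot+z,\cdot+z)$.
5. **Tightness across scales.** For each Euclidean annulus $\mathbb A$, the $D_h$-distances across and around $r\mathbb A$, divided by $r^{\xi Q}e^{\xi h_r(0)}$, are tight over $r>0$, and so are their reciprocals.

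For $z\neq w$ put $L(z,w)=\max\{1,\log(1/|z-w|)\}$.

### Known results

Ding and Gwynne [DG, Theorem 1.7] proved the following. If $\xi=\xi_{\mathrm c}$, $U$ is bounded and open, and $0<\theta<\xi_{\mathrm c}/4$, then a.s. there is a random $C<\infty$ such that

$$
D_h(z,w)\le C\,L(z,w)^{-\theta}\qquad\text{for all distinct } z,w\in U. \tag{1}
$$

In particular, $D_h$ induces the Euclidean topology. They showed separately that (1) fails for $\theta>3\xi_{\mathrm c}/4$. We do not revisit that lower bound.

Their proof of (1) starts from nearly lognormal tail bounds for crossing distances, obtained from LFPP and a bi-Lipschitz comparison theorem. It combines these with the Ding–Roy–Zeitouni estimate for the maximum of a log-correlated field, continuity estimates for circle averages, and an occupation-time estimate for Brownian bridges. It then treats "good" and "bad" points separately.

The only other argument I know is that of Kavvadias [K], who obtains a version of (1) for $\theta<\xi_{\mathrm c}/8$ that is uniform as $\xi\uparrow\xi_{\mathrm c}$. He needs only superpolynomial crossing tails, but follows the same scheme and uses the maximum and bridge estimates of [DG].

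### What is new

We prove the following, which contains the theorem of Ding and Gwynne.

**Theorem.** *Let $D$ be a weak LQG metric with parameter $\xi=\xi_{\mathrm c}$, and let $U\subset\mathbb C$ be bounded.*

*(a) For every $\beta>\xi/2$, a.s. there is a random $C<\infty$ such that*

$$
D_h(z,w)\le C\,L(z,w)^{-\xi/4}\,\bigl(1+\log L(z,w)\bigr)^{\beta}\qquad\text{for all distinct } z,w\in U .
$$

*In particular, (1) holds for every $\theta\in(0,\xi/4)$, and a.s. $D_h$ induces the Euclidean topology.*

*(b) The $D_h$-diameter of $U$ has finite moments of every order in $(0,2/\xi)$.*

Part (b) is a by-product. It is the critical counterpart of the subcritical moment bound in [DFGPS].

The main contribution is the proof. It needs no LFPP estimates, no theorem on the maximum of the field, no continuity estimate for circle averages, no occupation times, and no classification of points. The difficulty of the critical case is handled by one short induction, Proposition 3.

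### Inputs

Besides the axioms, we use two basic facts due to Pfeffer. His scaling constants $\mathfrak c_r$ equal $r^{\xi Q}$ here, by Axiom 5.

**(P1)** [P, Proposition 1.8]. Let $O$ be a connected open set, and let $K_-,K_+\subset O$ be disjoint connected compact sets that are not singletons. For every $q>0$ there is $C<\infty$ such that, for all $r,t>0$,

$$
\mathbb P\bigl[D_h(rK_-,rK_+;rO)>t\,r^{\xi Q}e^{\xi h_r(0)}\bigr]\le Ct^{-q}.
$$

**(P2)** [P, Proposition 1.10]. Almost surely, the identity map $(\mathbb C,D_h)\to(\mathbb C,|\cdot|)$ is continuous.

Both facts predate [DG]. Both hold for every $\xi>0$, including $\xi>\xi_{\mathrm c}$, where $D_h$ does not induce the Euclidean topology.

### Sources of the ideas

Chaining crossings of dyadic squares is standard [DFGPS, P]. The concentric case of Lemma 1 is well known; see [DG, Lemma 3.4].

For a true branching random walk, the recursion (5) below is the "discounted tree sum" equation of Aldous and Bandyopadhyay [AB]. Aïdékon, Hu and Shi [AHS] proved that its minimal solution is finite in the critical case, using local times along rays; see also [CHQ, SB]. Those results assume independent subtrees, which the GFF does not provide, and we do not use them.

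Our comparison function is modelled on the differences of two exponentials commonly used for KPP-type equations. Section 4 uses the usual first-moment argument with a barrier for branching random walks; compare [HS]. Deducing a logarithmic modulus from a sharp tail bound parallels the treatment of critical chaos measures in [BKNSW].

## 2. Reduction to a recursion

From now on $\xi=\xi_{\mathrm c}$, so $Q=2$, and we set

$$
p=2/\xi .
$$

### Nested discs

For a disc $B$, let $\sigma_B$ be the uniform probability measure on $\partial B$, and let $h(B)=(h,\sigma_B)$ be the circle average. In this subsection a *measure* is a finite linear combination of such $\sigma_B$ and of smooth compactly supported densities.

Let $\mathcal F_B$ be the completed $\sigma$-field generated by the variables $(h,\nu)$, where $\nu$ has total mass zero and is supported in $\overline B$. It increases with $B$, and $(h-h(B))|_B$ is $\mathcal F_B$-measurable.

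**Lemma 1.** *Let $B'\subset B$ be discs, not necessarily concentric, of radii $r'<r$. Then $h(B')-h(B)$ is a centered Gaussian of variance $\log(r/r')$, and it is independent of $\mathcal F_{B'}$.*

*Proof.* Write $\langle\mu,\nu\rangle=-\iint\log|x-y|\,\mu(dx)\,\nu(dy)$. When $\mu$ and $\nu$ have mass zero, this is the covariance of $(h,\mu)$ and $(h,\nu)$. Since $\int\log|x-y|\,\sigma_B(dx)=\log r$ for all $y\in\overline B$, we have

$$
\langle\sigma_B,\nu\rangle=-\nu(\mathbb C)\log r\qquad\text{whenever $\nu$ is supported in }\overline B,
$$

and likewise for $B'$. So the variance is $-\log r'+2\log r-\log r=\log(r/r')$. Also $\langle\sigma_{B'}-\sigma_B,\nu\rangle=0$ for every $\nu$ of mass zero supported in $\overline{B'}$. All these variables are jointly Gaussian, so independence follows. ∎

### Weights

A *square* will mean a closed dyadic square $S$ of side $\ell_S=2^{-n}$, $n\ge0$. Its *children* are its four dyadic subsquares of half the side length. Let $B_S$ be the disc of radius $3\ell_S$ about the center $z_S$ of $S$, and put

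$$
\mathcal F_S=\mathcal F_{B_S},\qquad a_S=\ell_S^{2\xi}\,e^{\xi h(B_S)} .
$$

If $S'$ is a child of $S$, then $B_{S'}\subset B_S$, so $\mathcal F_{S'}\subset\mathcal F_S$. Put $A_{S'}=a_{S'}/a_S$. By Lemma 1,

$$
A_{S'}\text{ is $\mathcal F_S$-measurable and independent of }\mathcal F_{S'}. \tag{2}
$$

Moreover, $A_{S'}$ has the law of $A=2^{-2\xi}e^{\xi G}$, where $G$ is a centered Gaussian of variance $\log2$. Hence

$$
4\,\mathbb E[A^{p+u}]=2^{\,2-2\xi(p+u)+\xi^2(p+u)^2/2}=2^{\,\xi^2u^2/2}\qquad(u\in\mathbb R). \tag{3}
$$

This identity is the only way in which criticality enters the proof.

### Crossings

Let $O=(-2,2)\times(-\frac12,\frac12)$ and $K_\pm=\{\pm\frac32\}\times[-\frac14,\frac14]$. A *horizontal crossing* for $S$ is a path in $z_S+\ell_SO$ from $z_S+\ell_SK_-$ to $z_S+\ell_SK_+$. Thus it traverses $S$ and its left and right neighbors. A *vertical crossing* is defined in the same way with $i\ell_S$ in place of $\ell_S$. Both lie in $B_S$. Put

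$$
M_S=1+a_S^{-1}\inf\bigl\{\operatorname{len}(H;D_h)+\operatorname{len}(V;D_h)\bigr\},
$$

where the infimum is over horizontal crossings $H$ and vertical crossings $V$ for $S$.

By Weyl scaling and locality, applied to $h-h(B_S)$, the variable $M_S$ is $\mathcal F_S$-measurable. The field $h(\cdot+z_S)-h_1(z_S)$ has the law of $h$. Apply (P1) to it with $r=3\ell_S$, for the sets $O/3$, $K_\pm/3$ and for their rotations by $90^\circ$. By Axioms 3 and 4, for every $q>0$,

$$
\sup_S\,\mathbb P[M_S>t]=O(t^{-q})\qquad\text{as }t\to\infty. \tag{4}
$$

A *chain from $S$* is a sequence $S=S_0\supset S_1\supset\cdots$ in which each square is a child of the previous one. Define

$$
T_S=\sup_{\text{chains from }S}\ \sum_{k\ge0}a_{S_k}M_{S_k},\qquad Z_S=T_S/a_S .
$$

**Lemma 2.** *Almost surely, whenever $S$ and $\widetilde S$ are intersecting squares of the same size, possibly equal,*

$$
D_h(z,w)\le T_S+T_{\widetilde S}\qquad\text{for all } z\in S,\ w\in\widetilde S .
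$$

*Proof.* For each square $S$, choose crossings $H_S$ and $V_S$ of total length at most $a_SM_S$. By (P2) they are continuous curves for the Euclidean topology.

For an interval $I$, let $3I$ be the concentric interval three times as long. Suppose that $S=I\times J$ and $S'=I'\times J'$ satisfy $I'\subset3I$ and $J\subset3J'$. Then $H_S$ contains a left-right crossing of the rectangle $I'\times J$, and $V_{S'}$ contains a bottom-top crossing of it. So $H_S$ meets $V_{S'}$.

This applies when $S'=S$, when $S'=\widetilde S$, and when $S'$ is a child of $S$. Therefore $\Gamma_S=H_S\cup V_S$ has $D_h$-diameter at most $a_SM_S$. It meets $\Gamma_{\widetilde S}$, and it meets $\Gamma_{S'}$ for each child $S'$.

Pick $x\in\Gamma_S\cap\Gamma_{\widetilde S}$, a chain $(S_k)$ from $S$ whose squares all contain $z$, and points $z_k\in\Gamma_{S_k}$. The triangle inequality gives $D_h(x,z_k)\le T_S$. Since $|z_k-z|\to0$, lower semicontinuity gives $D_h(x,z)\le T_S$. In the same way $D_h(x,w)\le T_{\widetilde S}$. ∎

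Let $Z_S^{m}$ be defined like $Z_S$, with the sum restricted to $k<m$. Then $Z_S^m\uparrow Z_S$ as $m\to\infty$, and

$$
Z_S^0=0,\qquad Z_S^{m+1}=M_S+\max_{S'\text{ child of }S}A_{S'}Z_{S'}^{m}. \tag{5}
$$

By induction $Z_S^m$ is $\mathcal F_S$-measurable, and hence so is $Z_S$. By (2), the two factors in each product $A_{S'}Z_{S'}^m$ are independent. We will need no independence between different children, or between $M_S$ and anything else.

## 3. The tail bound

**Proposition 3.** *There is $C_0<\infty$ such that $\mathbb P[Z_S>t]\le C_0t^{-p}$ for all squares $S$ and all $t>0$.*

The idea is as follows. By (3), the operator $f\mapsto4\,\mathbb Ef(\cdot/A)$ fixes $t^{-p}$ and multiplies every other power of $t$ by a constant greater than $1$. So *subtracting* a slightly faster-decaying power from $t^{-p}$ gives a strict supersolution. The slack pays for the term $M_S$ in (5).

*Proof.* For $t>0$ let

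$$
F(t)=t^{-p}\bigl(2-\min\{1,t^{-1/4}\}\bigr),\qquad\text{so that}\qquad t^{-p}\le F(t)\le2t^{-p}.
$$

Since $4\,\mathbb E[A^p]=1$, for $s>0$ we have

$$
4\,\mathbb EF(s/A)=s^{-p}\Bigl(2-s^{-1/4}\cdot4\,\mathbb E\bigl[A^p\min\{s,A\}^{1/4}\bigr]\Bigr).
$$

As $s\to\infty$, the factor $4\,\mathbb E[A^p\min\{s,A\}^{1/4}]$ increases to $\lambda=4\,\mathbb E[A^{p+1/4}]$, and $1<\lambda<\infty$ by (3).

Take $s=t-\sqrt t$, so that $s^{-p}=t^{-p}(1+O(t^{-1/2}))$, and use (4) with $q=2p+2$. As $t\to\infty$,

$$
\sup_S\mathbb P[M_S>\sqrt t\,]+4\,\mathbb EF\Bigl(\frac{t-\sqrt t}{A}\Bigr)=t^{-p}\Bigl(2-(\lambda+o(1))\,t^{-1/4}\Bigr).
$$

Because $\lambda>1$, there is $t_0>1$ such that

$$
\sup_S\mathbb P[M_S>\sqrt t\,]+4\,\mathbb EF\Bigl(\frac{t-\sqrt t}{A}\Bigr)\le F(t)\qquad\text{for all }t\ge t_0. \tag{6}
$$

We show by induction on $m$ that

$$
\mathbb P[Z_S^m>t]\le t_0^p\,F(t)\qquad\text{for all $S$ and all }t>0 .
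$$

This is clear for $m=0$. It holds for every $m$ when $t\le t_0$, since the right side is then at least $1$. Assume it for $m$, and let $t>t_0$. Use (5) and a union bound, then the independence of $A_{S'}$ and $Z^m_{S'}$, and finally (6):

$$
\begin{aligned}
\mathbb P[Z_S^{m+1}>t]
&\le\mathbb P[M_S>\sqrt t\,]+\sum_{S'\text{ child of }S}\mathbb P\bigl[A_{S'}Z_{S'}^m>t-\sqrt t\,\bigr]\\
&\le\mathbb P[M_S>\sqrt t\,]+t_0^p\cdot4\,\mathbb EF\Bigl(\frac{t-\sqrt t}{A}\Bigr)\\
&\le t_0^p\,F(t).
\end{aligned}
$$

Letting $m\to\infty$ proves the proposition with $C_0=2t_0^p$. ∎

## 4. Proof of the theorem

We need one classical random walk estimate, which goes back to Sparre Andersen. We include its proof.

**Lemma 4.** *Let $(W_k)$ be a random walk from $0$ with nondegenerate centered Gaussian steps. For each $b\ge0$ there is $C_b<\infty$ such that $\mathbb P[\max_{k\le n}W_k\le b]\le C_b\,n^{-1/2}$ for all $n\geq 1$.*

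*Proof.* Let $\rho_n=\mathbb P[\max_{k\le n}W_k\le0]$, which is nonincreasing in $n$. By time reversal and symmetry, the a.s. unique maximum of $W_0,\dots,W_n$ occurs at time $k$ with probability $\rho_k\rho_{n-k}$. So $1=\sum_{k=0}^n\rho_k\rho_{n-k}\ge(n+1)\rho_n^2$. Conditioning on the first step gives

$$
\mathbb P[W_1\le-b]\;\mathbb P\Bigl[\max_{k\le n}W_k\le b\Bigr]\le\rho_{n+1}\le n^{-1/2},
$$

which proves the lemma. ∎

**Proof of (a).** Fix a square $R$ of side $1$, and let

$$
\omega_n=\max\{T_S/a_R:\ S\subset R,\ \ell_S=2^{-n}\}.
$$

This sequence is nonincreasing, and $\omega_0=Z_R$ is a.s. finite by Proposition 3.

Consider one of the $4^n$ squares $S$ in this maximum, with ancestors $R=S_0\supset\dots\supset S_n=S$. By (2), each variable in the list $A_{S_1},\dots,A_{S_n},Z_S$ is independent of the family of all later ones. So these variables are mutually independent. Thus

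$$
W_k=\log(a_{S_k}/a_R),\qquad0\le k\le n,
$$

is a random walk with steps distributed as $\log A$, it is independent of $Z_S$, and $T_S/a_R=e^{W_n}Z_S$.

Fix $b\in\mathbb N$. Since $M_{S_k}\ge1$, we have $a_{S_k}\le T_R$. So on the event $\{Z_R\le e^b\}$ we have $W_k\le b$ for all $k$. Take a union bound over $S$, and apply Proposition 3 to $Z_S$ conditionally on $W$:

$$
\begin{aligned}
\mathbb P[\omega_n>t,\ Z_R\le e^b]
&\le\sum_S\mathbb P\Bigl[Z_S>te^{-W_n},\ \max_{k\le n}W_k\le b\Bigr]\\
&\le C_0\,t^{-p}\;\mathbb E\Bigl[4^ne^{pW_n}\,\mathbf 1\bigl\{\max_{k\le n}W_k\le b\bigr\}\Bigr].
\end{aligned}
$$

By (3), the weight $4^ne^{pW_n}$ defines a probability measure under which the steps of $W$ are independent *centered* Gaussians of variance $\xi^2\log2$. Lemma 4 therefore gives

$$
\mathbb P[\omega_n>t,\ Z_R\le e^b]\le C_0C_b\,t^{-p}\,n^{-1/2}. \tag{7}
$$

Take $n=2^j$ and $t=j^\beta2^{-j\xi/4}$. Since $p\xi/4=1/2$, the right side of (7) equals $C_0C_b\,j^{-\beta p}$. This is summable in $j$, because $\beta p>1$. By Borel–Cantelli, a.s. on $\{Z_R\le e^b\}$ we have $\omega_{2^j}\le j^\beta2^{-j\xi/4}$ for all large $j$. The union of the events $\{Z_R\le e^b\}$ over $b\in\mathbb N$ has probability one. By monotonicity of $\omega_n$, a.s. there is a random $C<\infty$ with

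$$
\omega_n\le C\,(n+2)^{-\xi/4}\bigl(\log(n+2)\bigr)^\beta\qquad\text{for all }n\ge0. \tag{8}
$$

We may enlarge $U$ to $[-N,N]^2$ with $N\in\mathbb N$. Then (8) holds a.s. for each of the finitely many unit squares $R\subset U$.

Let $z,w\in U$ with $0<|z-w|<1$. Choose $n\ge0$ with $2^{-n-1}\le|z-w|<2^{-n}$, so that $n+2$ is comparable to $L(z,w)$. Choose squares $S\ni z$ and $\widetilde S\ni w$ of side $2^{-n}$ inside $U$. They intersect, since disjoint squares of this size are at distance at least $2^{-n}$. Lemma 2 and (8) now give the bound in (a). The case $|z-w|\ge1$ follows by cutting the segment $[z,w]$ into a bounded number of pieces of length less than $1$.

Applied to every $N$, this bound shows that the identity map $(\mathbb C,|\cdot|)\to(\mathbb C,D_h)$ is a.s. continuous. Its inverse is continuous by (P2), so the two topologies agree. ∎

**Proof of (b).** By Lemma 2, each unit square $R$ has $D_h$-diameter at most $2a_RZ_R$. So the diameter of $[-N,N]^2$ is at most the finite sum $2\sum_Ra_RZ_R$. Each $a_R$ is lognormal, and each $Z_R$ has finite moments of all orders in $(0,p)$ by Proposition 3. Hölder's inequality finishes the proof. ∎
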